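\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\dyad}{\mathrm{dyad}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Maximal Mikhlin--H\"ormander multipliers]
{Sharp growth and decay conditions for maximal Mikhlin--H\"ormander multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

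\begin{document}

\begin{abstract}
For $N$ multipliers on $\R^d$ with $\alpha$ derivatives we show that the optimal $L^p$ bound for $\sup_i|\cF^{-1}[m_i\widehat f]|$ is $(\log N)^{\max\{1/2,\,1-\alpha/d\}}$ when $p>d/\alpha$. We also find the optimal decay conditions for maximal functions generated by dilations; these differ at the origin and at infinity. The results improve theorems of Grafakos, Honz\'\i k and Seeger and settle Problems 1 and 3 of their paper.
\end{abstract}

\maketitle

\section{Introduction}

If $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{-|\beta|}$ for all $\beta$, then $T_mf=\cF^{-1}[m\widehat f]$ is bounded on $L^p(\R^d)$ for $1<p<\infty$. There are two natural ways to take a supremum of such operators. One may use $N$ unrelated multipliers with uniform bounds and seek the best constant in
\begin{equation}\label{N}
\big\|\sup_{1\le i\le N}|T_{m_i}f|\big\|_p\le A(N)\|f\|_p .
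\end{equation}
Or one may use the dilates of one multiplier,
\[
\cM_m^\dyad f=\sup_{k\in\Z}|T_{m(2^k\cdot)}f|,\qquad
\cM_mf=\sup_{t>0}|T_{m(t\cdot)}f|,
\]
and seek the weakest decay of $m$ that gives $L^p$ bounds.

Christ, Grafakos, Honz\'\i k and Seeger \cite{CGHS} proved that $\sqrt{\log N}\lc A(N)\lc\log N$ and that $\cM_m^\dyad$ can be unbounded. Grafakos, Honz\'\i k and Seeger \cite{GHS} obtained $A(N)\lc\sqrt{\log N}$ for multipliers with more than $d/2$ derivatives, and deduced a decay condition for $\cM_m$. Their method has since been carried to other settings, see for example \cite{Choi,CLWY}, but we know of no improvement of their Euclidean results. Our aim is to treat every positive order of smoothness and to find the exact decay conditions.

Let $\phi\in C_c^\infty$ be supported in $\{1/2<|\xi|<2\}$, with $\sum_k\phi(2^{-k}\xi)=1$ for $\xi\neq0$. Let $A_0=\{|x|\le1\}$ and $A_\ell=\{2^{\ell-1}<|x|\le2^\ell\}$ for $\ell\ge1$. Put
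\[
\|a\|_{q,\alpha}=\sum_{\ell\ge0}2^{\ell\alpha}\|\cF^{-1}a\|_{L^q(A_\ell)},\qquad
\omega_m(k)=\|\phi\,m(2^k\cdot)\|_{q,\alpha}.
\]
Then $\|m\|_{Y(q,\alpha)}=\sup_k\omega_m(k)$ is equivalent to the norm used in \cite{GHS}. From now on $A(N)$ is the best constant in \eqref{N} for $\|m_i\|_{Y(q,\alpha)}\le1$. Our positive results hold in the range
\begin{equation}\label{range}
1\le q\le\infty,\qquad \alpha>d/q',\qquad \max\{1,d/\alpha\}<p<\infty,
\end{equation}
and involve the exponent $\gamma\in(1,2]$ defined by
\[
\frac1\gamma=\max\Big\{\frac12,\,1-\frac\alpha d\Big\}.
\]

\begin{thm}\label{T1}
If \eqref{range} holds, then $A(N)\approx(\log(N+1))^{1/\gamma}$.
\end{thm}

For $\alpha>d/2$ this follows from \cite[Theorem 1.1]{GHS}, which gives $A(N)\lc\sqrt{\log(N+1)}$ for the class $Y(r',d/r)$ when $1\le r<2$ and $p>r$. The new case is $\alpha\le d/2$. For $Y(r',\alpha)$ with $r>2$, $\alpha>d/r$ and $p\ge r$, the bound $(\log N)^{1/r'}$ is given in \cite[\S6]{GHS}, and Problem 1 there asks whether $\sqrt{\log N}$ holds. The answer is yes if $\alpha\ge d/2$ and no if $\alpha<d/2$. The strict inequalities in \eqref{range} are needed.

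\begin{prop}\label{P-range}
Let $1<p<\infty$, $1\le q\le\infty$ and $\alpha>0$.

(i) If $\alpha<d/p$, then $A(N)\gc N^{1/p-\alpha/d}$.

(ii) If $\alpha=d/p$, or if $\alpha=d/q'\le d/2$, then $A(N)\gc\log N$.
\end{prop}

When $\alpha<d/q'$, the unit ball of $Y(q,\alpha)$ is not bounded in $L^\infty$. Together with \cite[Theorem 1.1]{GHS} we therefore have a complete classification.

\begin{corollary}
Let $1<p<\infty$, $1\le q\le\infty$ and $\alpha>0$. Then $A(N)=O(\sqrt{\log N})$ if and only if $p>d/\alpha$ and one of the following holds: $\alpha>d/q'$ and $\alpha\ge d/2$; or $\alpha=d/q'>d/2$.
\end{corollary}

We turn to dilations. Let $\omega^*(0)\ge\omega^*(1)\ge\dots$ denote the nonincreasing rearrangement of a sequence $\omega$.

\begin{thm}\label{T2}
Assume \eqref{range}.

(i) We have
\[
\|\cM_mf\|_p\le C\Big(\sum_{l\ge0}\frac{\omega_m^*(l)^\gamma}{l+1}\Big)^{1/\gamma}\|f\|_p .
\]

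(ii) If $m(\xi)=0$ for $|\xi|\le1$, then
\[
\|\cM_mf\|_p\le C\sup_{k\ge0}\big[\omega_m(k)(\log(k+3))^{1/\gamma}\big]\,\|f\|_p .
\]
\end{thm}

Both conditions are optimal, even for the dyadic operator.

\begin{thm}\label{T3}
Let $\alpha>0$, $1\le q\le\infty$, and let $w(l)$, $l\ge0$, be positive and nonincreasing. In each of the following cases there is an $m$ as described such that $\cM_m^\dyad$ is unbounded on $L^p$ for every $1<p<\infty$.

(i) If $\sum_lw(l)^\gamma/(l+1)=\infty$, then $m$ is supported in $\{|\xi|\le1\}$ and $\omega_m^*\le w$.

(ii) If $\sup_lw(l)^\gamma\log(l+3)=\infty$, then $m$ is supported in $\{|\xi|\ge1\}$ and $\omega_m(k)\le w(k)$ for $k\ge0$.

\noindent If $\gamma=2$, then in both cases we can also arrange that
\[
\|\partial^\beta[\phi\,m(2^k\cdot)]\|_\infty\le C_\beta w(|k|)\quad\text{for all }\beta\text{ and }k.
\]
\end{thm}

For $\gamma=2$, part (ii) is essentially the example of \cite{CGHS}. Splitting $m$ near $|\xi|=1$, we obtain a characterization for smooth symbols.

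\begin{corollary}\label{C2}
Let $1<p<\infty$ and let $w_+,w_-$ be positive and nonincreasing. Then $\cM_m$ is bounded on $L^p$ for every $m$ with
\[
\|\partial^\beta[\phi\,m(2^{\pm l}\cdot)]\|_\infty\le C_\beta w_\pm(l),\qquad l\ge0,\ \text{ all }\beta,
\]
if and only if
\[
w_+(l)=O\big((\log l)^{-1/2}\big)\qquad\text{and}\qquad\sum_{l\ge1}\frac{w_-(l)^2}{l}<\infty .
\]
\end{corollary}

Theorem 1.3 of \cite{GHS} requires $\sum_l\omega^*(l)/(l\sqrt{\log l})<\infty$, and Problem 3 there asks whether $\omega^*(l)\lc(\log l)^{-1/2}$ is enough. It is not, although such a decay does suffice at infinity when it is measured by a monotone majorant. For $\omega^*(l)=(\log l)^{-1/2}(\log\log l)^{-b}$, the condition of \cite{GHS} is $b>1$, and the exact condition is $b>1/2$.

\medskip
\noindent{\it Remark.} By the Hausdorff--Young inequality, Theorem \ref{T2} applies with $\gamma=2$ when $\omega_m(k)$ is replaced by the Sobolev norm $\|\phi\,m(2^k\cdot)\|_{L^v_\alpha}$, where $v=\min\{p,2\}$ and $\alpha>d/v$. This is the smoothness assumed in \cite[Corollary 1.3]{CGHS}; the additional derivatives required for $\cM_m$ in \cite{GHS} are not needed. If $\alpha>d$, the Calder\'on--Zygmund argument of \cite[Proposition 3.2]{CGHS} adds weak type $(1,1)$ and $H^1\to L^1$ bounds.
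\medskip

Section \ref{S-model} treats a dyadic model. In \S\ref{S-T1} we deduce the upper bound of Theorem \ref{T1} from an exponential estimate, which is proved in \S\ref{S-key}. The use of exponential martingale inequalities for this problem, in the form given by Chang, Wilson and Wolff \cite{CWW}, is the idea of \cite{GHS}. Theorem \ref{T2} is proved in \S\ref{S-dil}, all lower bounds in \S\ref{S-ex}, and \S\ref{S-open} lists what remains open.

\section{A dyadic model with predictable coefficients}\label{S-model}

This section serves as motivation only. Let $r_k$ be the Rademacher functions and put $F_\nu=\sum_kb_{k-\nu}c_kr_k$. If the $c_k$ are constants and $b^*(l)\lc(\log(l+2))^{-1/2}$, then $\|\sup_\nu|F_\nu|\|_2\lc\|c\|_{\ell^2}$ by \cite[Proposition 2.3]{GHS}. A general function is better modelled by predictable coefficients, where $c_k$ may depend on $r_1,\dots,r_{k-1}$. The same distinction is familiar in the theory of sequential complexities \cite{RST}.

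\begin{prop}
Let $n_1,\dots,n_J$ be positive integers and $w_1,\dots,w_J>0$. There are predictable $c_k$ with $\sum c_k^2\le1$, and a sequence $b$ which for each $j$ equals $\pm w_j$ at $n_j2^{n_1+\dots+n_j}$ places and vanishes elsewhere, such that $\sup_\nu F_\nu\ge(\sum_jn_jw_j^2)^{1/2}$ a.e.
\end{prop}

\begin{proof}
We use induction, keeping track of a set $E$ of $2^{n_1+\dots+n_J}$ shifts which suffice for the supremum. We start from $b=c=0$ and $E=\{0\}$. Suppose that the lower bound $\Gamma$ has been reached, and that $E$, $-\operatorname{supp}b$ and $\operatorname{supp}c$ lie in $[0,D]$. Let $n,w$ be the next parameters and $0<\eps\le1$.

Put $\Sigma=\{(D+1)i:1\le i\le n\}$, number the sign patterns on $\Sigma$ by $a=1,\dots,2^n$, and let $S$ be large. Use the coefficient $(\eps/n)^{1/2}$ on $\Sigma$. If $(r_k)_{k\in\Sigma}$ shows the pattern $a$, continue with the old coefficients, delayed by $aS$ and multiplied by $(1-\eps)^{1/2}$. For all $a$ and $\nu\in E$, add to $b$ the pattern $a$, multiplied by $w$ and placed on $\Sigma-aS-\nu$. The shifts $aS+\nu$ now yield $w(n\eps)^{1/2}+(1-\eps)^{1/2}\Gamma$. For the best $\eps$ this is $(nw^2+\Gamma^2)^{1/2}$.
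\end{proof}

The choice $n_j=2^j$ points to the condition $\sum b^*(l)^2/l<\infty$. Note that the numerous small values of $b$ are met first as $k$ increases. For a multiplier this means that they lie close to the origin. We shall see in \S\ref{S-dil} that gains can accumulate only in this order.

\section{Proof of Theorem \ref{T1}: the upper bound}\label{S-T1}

In \S\S\ref{S-T1}--\ref{S-dil} we assume \eqref{range} and write $\|a\|=\|a\|_{q,\alpha}$ and $s=d/\alpha$. Fix $r\ge1$ and $u$ with $s<r<u<p$ and $r\le q'$, such that
\begin{equation}\label{ru}
u<2\quad\text{if }s<2,\qquad\qquad r<\min\{q',2s\}\quad\text{if }s\ge2 .
\end{equation}
Put $\epsilon=\alpha-d/r>0$. Let $M$ be the Hardy--Littlewood maximal operator and $M_rf=(M|f|^r)^{1/r}$.

Let $\fQ_i$ be the family of dyadic cubes of sidelength $2^{-i}$, and $\E_i$ the associated conditional expectation. For $x\in Q\in\fQ_i$ let $\A_iv(x)$ be the average of $v$ over the concentric cube $3Q$. The operator $\A_i$ preserves integrals, and
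\begin{equation}\label{EA}
\E_i\A_{i'}v\lc\A_iv\qquad(i'\ge i,\ v\ge0).
\end{equation}

An {\it array} is a sequence $a=(a_k)_{k\in\Z}$ of functions supported in $\{1/4\le|\xi|\le2\}$, only finitely many of which are nonzero. We write $T_k^a=T_{a_k(2^{-k}\cdot)}$. It suffices to prove the theorems for $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. We may then replace each multiplier by an array whose terms vanish outside one fixed finite set of indices. No constant will depend on this set.

The function $\cF^{-1}a_k$ is reproduced by convolution with a fixed Schwartz function. Hence Young's inequality gives
\begin{equation}\label{bern}
\|a_k\|_{\tilde q,\alpha}+\max_i\|\xi_ia_k\|_{\tilde q,\alpha}\lc\|a_k\|\qquad(\tilde q\ge q).
\end{equation}
The kernel of $T^a_k$ is $\sum_{\ell\geq 0} H_{k,\ell}$, where $H_{k,\ell}(x)=2^{kd}(\one_{A_\ell}\cF^{-1}a_k)(2^kx)$. Set
\[
\lambda_{k,\ell}=2^{\ell\alpha}\big(\|\cF^{-1}a_k\|_{L^q(A_\ell)}+\|\cF^{-1}a_k\|_{L^{r'}(A_\ell)}\big).
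\]
Then $\sum_\ell\lambda_{k,\ell}\lc\|a_k\|$, and by H\"older's inequality
\begin{equation}\label{holder}
|H_{k,\ell}*f|\lc\lambda_{k,\ell}2^{-\epsilon\ell}(\A_{k-\ell}|f|^r)^{1/r},\qquad
\|H_{k,\ell}\|_1\lc\lambda_{k,\ell}2^{-\epsilon\ell}.
\end{equation}

We first reduce to a local estimate. Given a family of arrays with $\|a_k\|\le1$, all vanishing outside the same finite set of indices, put
\[
\cN f=\sup_a\Big|\sum_kT_k^af\Big|,\qquad \cN_nf=\sup_a\Big|\sum_{k\ge n}T_k^af\Big| .
\]

\begin{lem}\label{L-loc}
Let $B\ge1$. Suppose that for all $n\in\Z$, $Q\in\fQ_n$, and $f$ supported in $3Q$ with $\|f\|_u^u\le|Q|$, we have $\int_Q(\cN_nf)^{1/2}\le B^{1/2}|Q|$. Then $\|\cN f\|_p\lc B\|f\|_p$.
\end{lem}

\begin{proof}
Let $f\in L^p$ and $x,x_0\in Q\in\fQ_n$. For $k<n$, applying \eqref{bern} and \eqref{holder} to the gradient gives $|T_k^af(x)-T_k^af(x_0)|\lc2^{k-n}M_rf(x_0)$. For $k\ge n$, only the terms $\ell\ge k-n$ contribute to $T_k^a(f\one_{(3Q)^c})(x)$, so this quantity is $O(2^{-\epsilon(k-n)}M_rf(x_0))$. Thus there is a constant $c$ such that
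\[
|\cN f-c|\le\cN_n(f\one_{3Q})+CM_rf(x_0)\quad\text{on }Q .
\]
It follows that the dyadic sharp function of $(\cN f)^{1/2}$ is $\lc(BM_uf)^{1/2}$. We know a priori from \eqref{holder} that $\cN f\in L^p$. The Fefferman--Stein inequality $\|g\|_{2p}\lc\|g^\#\|_{2p}$, valid for $g\in L^{2p}$ \cite{FS2}, finishes the proof.
\end{proof}

By dilation and translation it is enough to check the hypothesis on $Q_0=[0,1)^d$. Until the end of \S\ref{S-dil} we therefore assume that
\begin{equation}\label{normal}
\operatorname{supp}f\subset3Q_0,\qquad\|f\|_u\le1 .
\end{equation}
Our main estimate is the following.

\begin{prop}\label{key}
There are nonnegative functions $h_k$ and $R_j$, $k,j\ge0$, independent of the array, with the following properties.

(i) $W=\sum_kh_k+\sum_jR_j$ satisfies $\int_{Q_0}W^{1/2}\lc1$.

(ii) Let $j,n\ge0$, $L\ge1$, $Q\in\fQ_n$, and let $a$ be an array with $\|a_k\|\le2^{-j}$ for all $k$. Then on $Q$, outside a set of measure $O(e^{-L}|Q|)$,
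\begin{equation}\label{keyineq}
\Big|\sum_{n\le k<n'}T_k^af\Big|\lc2^{-j\gamma}L+\sum_{n\le k<n'}h_k+R_j\quad\text{for all }n'>n .
\end{equation}
\end{prop}

The proof is postponed to \S\ref{S-key}. The fact that $h_k$ does not depend on $j$ will be essential in \S\ref{S-dil}.

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Choose $j\ge0$ with $2^{j\gamma}\approx\log(N+1)$. Apply Proposition \ref{key} to each of the $N$ arrays, multiplied by $2^{-j}$, with $Q=Q_0$ and $L=\log N+\lambda$, where $\lambda\ge1$. Outside a set of measure $O(e^{-\lambda})$ we get $\cN_0f\lc2^j(\lambda+W)$. Hence $\int_{Q_0}(\cN_0f)^{1/2}\lc2^{j/2}$, and Lemma \ref{L-loc} gives $A(N)\lc2^j$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{S-key}

Choose $\eta\in C_c^\infty$ supported in the unit ball, with $\int\eta=0$ and $\widehat\eta\ne0$ on $\{1/4\le|\xi|\le2\}$. Choose $\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $\psi\widehat\eta=1$ on that annulus. Put $\eta_k=2^{kd}\eta(2^k\cdot)$ and $f_k=T_{\psi(2^{-k}\cdot)}f$. Then
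\[
T_k^af=\eta_k*v_k,\qquad v_k=\sum_\ell v_{k,\ell},\qquad v_{k,\ell}=H_{k,\ell}*f_k .
\]
By \eqref{normal} and Littlewood--Paley theory,
\begin{equation}\label{LP}
\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_u\lc1,\qquad
\sum_k\|f_k\|_v^v\lc1\quad\text{if }2\le v\le u .
\end{equation}
Define
\[
c_{k,\ell}=2^{-\epsilon\ell}(\A_{k-\ell}|f_k|^r)^{1/r},\qquad g_k=\sup_{\ell\ge0}c_{k,\ell}.
\]
The function $g_k$ is constant on the cubes of $\fQ_k$. If $|x-y|\le2^{-k}$, then $c_{k,\ell}(y)\lc c_{k,\ell+1}(x)$, and so $g_k(y)\le C_0g_k(x)$. By \eqref{holder},
\begin{equation}\label{gk}
|v_{k,\ell}|\lc\lambda_{k,\ell}c_{k,\ell},\qquad
|v_k|+|T_k^af|\lc\|a_k\|g_k,\qquad g_k\lc M_rf_k .
\end{equation}

We shall use twice that a nonnegative supermartingale on $Q$ with initial value $1$ stays below $e^L$ outside a set of measure $e^{-L}|Q|$. The first sublemma is a version of the argument of \cite{CWW} and \cite[\S4]{GHS}.

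\begin{sublem}\label{SL1}
Let $1<\varrho\le2$, and let $\tilde v_k$, $k\ge n$, be bounded functions, finitely many of them nonzero. For $i\ge n$ put
\[
z_i=\sum_{k\ge n}2^{-|k-i|/\varrho'}\big(\A_{\min\{k,i\}}|\tilde v_k|^\varrho\big)^{1/\varrho}.
\]
Let $Q\in\fQ_n$, $\tau>0$ and $L\ge1$. Then on $Q$, outside a set of measure $4e^{-L}|Q|$,
\[
\Big|\sum_{n\le k<n'}\eta_k*\tilde v_k\Big|\lc\tau L+\tau^{-1}\sum_{n\le i<n'}z_i^2+\sup_{i\ge n}z_i\quad\text{for all }n'>n .
\]
\end{sublem}

\begin{proof}
Let $P\in\fQ_i$. If $k\le i$, the oscillation of $\eta_k*\tilde v_k$ on $P$ is $\lc2^{k-i}\A_k|\tilde v_k|$. If $k\ge i$, then $\eta_k(-\cdot)*\one_P$ is bounded and vanishes outside the $2^{-k}$-neighborhood of $\partial P$. H\"older's inequality then gives
\[
|\E_i(\eta_k*\tilde v_k)|\lc2^{-(k-i)/\varrho'}(\A_i|\tilde v_k|^\varrho)^{1/\varrho}.
\]
Hence $F=\sum_{k\ge n}\eta_k*\tilde v_k$ satisfies, for $i\ge n$,
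\[
|\E_{i+1}F-\E_iF|\lc z_i,\qquad\Big|\E_iF-\sum_{n\le k<i}\eta_k*\tilde v_k\Big|\lc z_i .
\]
Let $X$ be one of $\pm\Re F$, $\pm\operatorname{Im}F$. A real random variable $\zeta$ with mean zero and $|\zeta|\le z$ has $\E e^\zeta\le e^{z^2/2}$. Since $z_i$ is constant on the cubes of $\fQ_i$, it follows that
\[
\exp\Big(\tau^{-1}(\E_{n'}X-\E_nX)-C\tau^{-2}\sum_{n\le i<n'}z_i^2\Big),\qquad n'\ge n,
\]
is a supermartingale. The assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $s<2$]
Here $\gamma=2$. Fix $1<\varrho<u$ and put
\[
Z_i=\sum_k2^{-|k-i|/\varrho'}M_\varrho M_rf_k,\qquad h_i=Z_i^2,\qquad R_j=2^{-j}\sup_iZ_i .
\]
Since $r,\varrho<u<2$, the operators $M_r$ and $M_\varrho$ are bounded on $L^u(\ell^2)$ \cite{FS1}. So \eqref{LP} gives $\|(\sum Z_i^2)^{1/2}\|_u\lc1$, which implies (i). For (ii), apply Sublemma \ref{SL1} with $\tilde v_k=v_k$ and $\tau=2^{-2j}$, noting that $z_i\lc2^{-j}Z_i$ by \eqref{gk}.
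\end{proof}

For the rest of the section let $s\ge2$, so that $\gamma=s'$. The Fefferman--Stein inequality on $\ell^2$ is no longer available. We shall split $v_{k,\ell}$ according to the size of $c_{k,\ell}$. The large values are counted by the next sublemma, whose main term does not depend on the height $t$.

\begin{sublem}\label{SL2}
There are nonnegative functions $U_k$ and $\Theta_t$, $k\ge0$, $t>0$, with $\sum_k\|U_k\|_1\lc1$ and $\|\Theta_t\|_2\lc t^{s-r/2}$, such that for every interval $I$ of nonnegative integers
\[
t^s\,\#\{k\in I:g_k>t\}\le\sum_{k\in I}U_k+\Theta_t .
\]
\end{sublem}

\begin{proof}
The cubes $3Q$, with $Q$ dyadic, can be divided into $3^d$ systems, each of which is a nested sequence of partitions of $\R^d$ into cubes of sidelength $3\cdot2^{-i}$, $i\in\Z$ (the three lattice theorem, see \cite{LN}). Fix one system, let $\E_i'$ be its conditional expectations, and set
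\[
b_{k,i}=2^{-\epsilon s(k-i)}(\E_i'|f_k|^r)^{s/r},\qquad i\le k .
\]
Since $g_k^s$ is at most the maximum over the systems of $\sup_ib_{k,i}$, it suffices to count the $k\in I$ with $\sup_ib_{k,i}>t^s$.

We have $\epsilon s=d-ds/r$. So on a cube $P$ of generation $i$,
\[
b_{k,i}=C_k|P|^{-1}\Big(\int_P|f_k|^r\Big)^{s/r},
\]
with $C_k$ independent of $i$ and $P$. Because $s<r$, this shows that $b_{k,i}\le\E_i'b_{k,i+1}$. It also shows that $b_{k,i+1}\le2^db_{k,i}$. Moreover, $b_{k,i}\to0$ uniformly and geometrically as $i\to-\infty$. Put
\[
U_k=\sum_{i<k}(\E_i'b_{k,i+1}-b_{k,i}).
\]
Then $\|U_k\|_1\le\|b_{k,k}\|_1$. Since $f_k$ has frequencies $O(2^k)$, we have $b_{k,k}\lc(Mf_k)^s$. Thus $\sum\|U_k\|_1\lc1$ by \eqref{LP}.

Let $i_k$ be the first $i\le k$ with $b_{k,i}>t^s$, and $i_k=k$ if there is none. Telescoping gives
\[
t^s\one_{\{\sup_ib_{k,i}>t^s\}}\le b_{k,i_k}\le U_k+\sum_{\mu\ge1}\xi_{k,k-\mu},
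\]
where $\xi_{k,i}=\one_{\{i<i_k\}}(b_{k,i+1}-\E_i'b_{k,i+1})$. For $i<i_k$ we have $b_{k,i}\le t^s$. As $r<2s$, it follows that
\[
|\xi_{k,i}|^2\lc t^{2s-r}b_{k,i}^{r/s}=t^{2s-r}2^{-\epsilon r(k-i)}\E_i'|f_k|^r .
\]
For fixed $\mu$, the functions $\xi_{k,k-\mu}$, $k\ge0$, form a martingale difference sequence. By Doob's inequality and \eqref{LP},
\[
\Big\|\sup_I\Big|\sum_{k\in I}\xi_{k,k-\mu}\Big|\Big\|_2\lc t^{s-r/2}2^{-\epsilon r\mu/2}.
\]
Let $\Theta_t$ be the sum of these suprema over $\mu$, and finally add over the $3^d$ systems.
\end{proof}

For the small values we control the square function by a supermartingale of the kind used by Freedman \cite{Fr}. Let $\|a_k\|\le1$ and $0<\tau\le1$, and put
\[
v'_{k,\ell}=v_{k,\ell}\one_{\{c_{k,\ell}\le\tau\}},\qquad v_k'=\sum_\ell v_{k,\ell}',\qquad
y_i=\sum_{k\ge i}2^{-(k-i)/2}\A_i|v_k'|^2 .
\]

\begin{sublem}\label{SL3}
There are nonnegative functions $V_i$, $i\ge0$, independent of $a$ and $\tau$, with $\sum_i\|V_i\|_1\lc1$ and the following property. If $n\ge0$, $Q\in\fQ_n$ and $L\ge1$, then on $Q$, outside a set of measure $e^{-L}|Q|$,
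\[
\sum_{n\le i<n'}y_i\lc\tau^2L+\sum_{n\le i<n'}V_i\quad\text{for all }n'>n .
\]
\end{sublem}

\begin{proof}
Define $\kappa\in(2,\infty)$ by $1/\kappa=1/r-1/q'$, and let $\delta=\min\{\epsilon,d/\kappa,1/2\}$. Put
\[
V_i=\sum_{k\ge i}2^{-\delta(k-i)}\A_{i-1}|f_k|^2 .
\]
Then $\sum\|V_i\|_1\lc1$ by \eqref{LP}. Let $\zeta_{k,\ell}=|v_{k,\ell}'|^2/\lambda_{k,\ell}$, omitting terms with $\lambda_{k,\ell}=0$. By the Cauchy--Schwarz inequality, $|v_k'|^2\lc\sum_\ell\zeta_{k,\ell}$. We claim that
\begin{align}
\A_i\zeta_{k,\ell}&\lc\lambda_{k,\ell}2^{-2\delta\ell}\A_{i-1}|f_k|^2&&\text{if }i\le k-\ell,\label{z1}\\
\A_i\zeta_{k,\ell}&\lc\lambda_{k,\ell}2^{-2\delta(k-i)}\tau^2&&\text{if }k-\ell\le i\le k.\label{z2}
\end{align}
The first bound follows from the $L^1$ estimate in \eqref{holder}, since $H_{k,\ell}$ is supported in $\{|x|\le2^{-i}\}$. For the second, let $P\in\fQ_{k-\ell}$ be a cube on which $c_{k,\ell}\le\tau$. Young's inequality gives
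\[
\|v_{k,\ell}\|_{L^\kappa(P)}\le\|H_{k,\ell}\|_q\|f_k\|_{L^r(3P)}
\lc2^{kd/q'-\ell\alpha}\lambda_{k,\ell}\cdot2^{-kd/r+\ell\alpha}\tau=2^{-kd/\kappa}\lambda_{k,\ell}\tau .
\]
The triple of a cube in $\fQ_i$ meets at most $3^d$ such $P$, so \eqref{z2} follows from H\"older's inequality.

Now define
\[
Y_i=\sum_{k\ge i}\ \sum_{\ell\ge k-i}\ \sum_{i\le i'\le k}2^{\delta(i'-i)}2^{-(k-i')/2}\,\E_i\A_{i'}\zeta_{k,\ell}.
\]
By \eqref{EA}, the innermost sum is $\lc2^{\delta(k-i)}\A_i\zeta_{k,\ell}$. We shall use three estimates:
\begin{equation}\label{Y}
Y_i\le C_1\tau^2,\qquad y_i\lc Y_i+V_i,\qquad\E_iY_{i+1}\le2^{-\delta}Y_i+CV_i .
\end{equation}
The first comes from \eqref{z2}. For the second, the terms of $y_i$ with $\ell\ge k-i$ occur in $Y_i$ with $i'=i$, and the others are estimated by \eqref{z1}. For the third, the terms of $\E_iY_{i+1}$ with $\ell\ge k-i$ are $2^{-\delta}$ times terms of $Y_i$. The remaining ones have $\ell=k-i-1$, and \eqref{z1} bounds their sum by $CV_i$.

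Let $X_i=Y_i/(C_1\tau^2)\in[0,1]$. Choose $c>0$ so small that $c':=2^{-\delta}(e^c-1)<c$. By convexity and \eqref{Y},
\[
\E_ie^{cX_{i+1}}\le1+(e^c-1)\E_iX_{i+1}\le\exp(c'X_i+C\tau^{-2}V_i).
\]
Hence $\exp\sum_{n\le i<n'}(cX_{i+1}-c'X_i-C\tau^{-2}V_i)$ is a supermartingale. Outside a set of measure $e^{-L}|Q|$ we therefore have, for all $n'>n$,
\[
(c-c')\sum_{n\le i<n'}X_i\le c+L+C\tau^{-2}\sum_{n\le i<n'}V_i .
\]
Together with the second estimate in \eqref{Y}, this proves the sublemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $s\ge2$]
Define $\tau$ by $\tau^{s-1}=2^{-j}$, so that $\tau^s=2^{-j\gamma}$. Multiplying the array by $2^j$, we assume for now that $\|a_k\|\le1$. Write $I=[n,n')$.

Apply Sublemma \ref{SL1} with $\tilde v_k=v_k'$ and $\varrho=2$. By \eqref{gk} we have $|v_k'|\lc\tau$, so $z_i\lc\tau$. Also
\[
z_i^2\lc y_i+\sum_{n\le k<i}2^{-(i-k)/2}y_k,
\]
so that $\sum_Iz_i^2\lc\sum_Iy_i$. By Sublemma \ref{SL3}, outside a set of measure $5e^{-L}|Q|$,
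\[
\Big|\sum_{k\in I}\eta_k*v_k'\Big|\lc\tau L+\tau^{-1}\sum_{k\in I}V_k .
\]

Next, $|v_k-v_k'|\lc g_k\one_{\{g_k>\tau\}}$, and hence $|\eta_k*(v_k-v_k')|\lc g_k\one_{\{g_k>\tau/C_0\}}$. Let $t$ run over the numbers $2^i\tau/C_0$, $i\ge0$. Sublemma \ref{SL2} gives
\[
\sum_{k\in I}|\eta_k*(v_k-v_k')|\lc\sum_tt\,\#\{k\in I:g_k>t\}
\lc\tau^{1-s}\sum_{k\in I}U_k+\sum_tt^{1-s}\Theta_t .
\]
Add the two estimates, multiply by $\tau^{s-1}$, and use $\tau^{s-2}\le1$. This yields \eqref{keyineq} with
\[
h_k=U_k+V_k,\qquad R_j=\tau^{s-1}\sum_tt^{1-s}\Theta_t .
\]
Since $r>2$, we have $\|R_j\|_2\lc\tau^{s-1}\sum_tt^{1-r/2}\lc\tau^{s-r/2}$. This is summable in $j$ because $r<2s$, and (i) follows.
\end{proof}

\section{The supremum over dilations}\label{S-dil}

A standard chaining argument shows that the continuous parameter costs nothing.

\begin{lem}\label{L-cont}
After enlarging the functions $R_j$, Proposition \ref{key} remains true, for arrays supported in $\{1/2\le|\xi|\le2\}$, with the left side of \eqref{keyineq} replaced by
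\[
\sup_{1\le t\le2}\Big|\sum_{n\le k<n'}T_k^{a(t\cdot)}f\Big| .
\]
\end{lem}

\begin{proof}
Fix $d/r<\tilde\alpha<\alpha$. The exponents $r,u$ are also admissible for $\tilde\alpha$. Let $\widetilde W$ be the function that Proposition \ref{key} provides for $\tilde\alpha$.

Let $t,t'\in[1,2]$. We have $\|a_k(t\cdot)\|\lc\|a_k\|$. Differentiating in $t$ and using \eqref{bern}, we see that the $L^q(A_\ell)$ norm of $\cF^{-1}[a_k(t\cdot)-a_k(t'\cdot)]$ is $\lc2^{-\ell\alpha}\min\{1,2^\ell|t-t'|\}\|a_k\|$. Hence, for some $\delta>0$,
\[
\|a_k(t\cdot)-a_k(t'\cdot)\|_{q,\tilde\alpha}\lc2^{-j}|t-t'|^\delta .
\]

Put $t_i=2^{-i}\lfloor2^it\rfloor$ and $i_0=\lceil L\rceil$. Apply Proposition \ref{key}, with $2L$ in place of $L$, to the $O(2^L)$ arrays $a(t_{i_0}\cdot)$. For each $i\ge i_0$ apply its version for $\tilde\alpha$, with parameters $0$ and $2i$ in place of $j$ and $L$, to the $O(2^i)$ arrays $2^{j+\delta i}(a(t_{i+1}\cdot)-a(t_i\cdot))$. The exceptional sets have total measure $O(e^{-L}|Q|)$. Outside them the differences contribute
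\[
\lc2^{-j}\sum_i2^{-\delta i}(i+\widetilde W)\lc2^{-j}(1+\widetilde W).
\]
We add $2^{-j}(1+\widetilde W)$ to $R_j$, which preserves property (i).
\end{proof}

Both parts of Theorem \ref{T2} come from one statement. For $\omega:\Z\to[0,1]$ and $j\ge0$ let $I_j=\{k:2^{-j-1}<\omega(k)\le2^{-j}\}$. Call $j_1>j_2>\dots>j_\mu$ a {\it chain} if there are $k_1<k_2<\dots<k_\mu$ with $k_i\in I_{j_i}$.

\begin{prop}\label{P-chain}
Suppose that $\omega_m\le\omega\le1$, and that every chain satisfies
\[
\sum_i2^{-j_i\gamma}\log(1+\#I_{j_i})\le K .
\]
Then $\|\cM_mf\|_p\lc(1+K)\|f\|_p$ for all $f$.
\end{prop}

\begin{proof}
Let $m^{(k)}=\phi\,m(2^k\cdot)$. For $\nu\in\Z$ and $1\le t\le2$, the multiplier $m(2^{-\nu}t\cdot)$ corresponds to the array $(m^{(k-\nu)}(t\cdot))_k$. We suppress its truncation to finitely many $k$. By Lemma \ref{L-loc} it suffices to prove, under \eqref{normal}, that $\int_{Q_0}(\cN_0f)^{1/2}\lc(1+K)^{1/2}$.

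Let $\sigma=\max\{2,u\}$ and $G=(\sum_{k\ge0}g_k^\sigma)^{1/\sigma}$. Then $\|G\|_u\lc1$ by \eqref{LP} and \eqref{gk}; for $u<2$ we use \cite{FS1}. Put $N_j=2^j(1+\#I_j)$ and fix $\lambda\ge2$.

For each $j$ consider the triples $(\nu,n,Q)$ such that $n\ge0$, $n-\nu\in I_j$, $Q\in\fQ_n$, $Q\subset Q_0$, and
\[
g_n>1/N_j,\qquad\sum_{0\le k\le n}g_k^\sigma\le\lambda^\sigma\qquad\text{on }Q .
\]
A given point lies in the cubes of at most $N_j(\lambda N_j)^\sigma$ such triples. For each triple apply Lemma \ref{L-cont} on $Q$, with $L_j=(\sigma+2)\log(\lambda N_j)$, to the array
\begin{equation}\label{cut}
a_k=m^{(k-\nu)}\one_{\{\omega(k-\nu)\le2^{-j}\}}.
\end{equation}
The union of all exceptional sets has measure $\lc\sum_jN_j(\lambda N_j)^{-2}\lc\lambda^{-2}$. Remove this union and the set $\{G>\lambda\}$ from $Q_0$. Let $x$ be a remaining point, and fix $\nu$ and $t$.

Say that $k\ge0$ has level $j$ if $k-\nu\in I_j$; indices without a level contribute nothing. Call such a $k$ active if $g_k(x)>1/N_j$. By \eqref{gk}, the inactive terms have absolute sum $\lc\sum_j2^{-j}\#I_j/N_j\lc1$ at $x$.

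Let $n_1$ be the first active index and $j_1$ its level. Given $j_i$, let $n_{i+1}$ be the first active index of level less than $j_i$, and $j_{i+1}$ its level. When no such index exists, set $n_{i+1}=\infty$ and stop. Then $n_1<n_2<\dots$, so $j_1>j_2>\dots$ is a chain. All indices $k<n_1$ are inactive. So are all indices in $[n_i,n_{i+1})$ of level less than $j_i$.

The other indices in $[n_i,n_{i+1})$ are exactly those retained in \eqref{cut} for $j=j_i$. Moreover, $\nu$, $n_i$ and the cube of $\fQ_{n_i}$ containing $x$ form one of our triples for $j_i$. Hence the sum over all $k\ge0$ is bounded at $x$ by a constant times
\[
1+\sum_i\Big(2^{-j_i\gamma}L_{j_i}+\sum_{n_i\le k<n_{i+1}}h_k+R_{j_i}\Big)\lc(1+K)\log\lambda+W .
\]
Thus $\cN_0f\lc(1+K)\log\lambda+W$ on $Q_0$, outside a set of measure $O(1/\lambda)$. The required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
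For (i), normalize the sum to be $1$ and take $\omega=\omega_m$. We have $\log(1+\#I_j)\le\sum_{l<\#I_j}(l+1)^{-1}$, and $\omega^*(l)>2^{-j-1}$ for $l<\#I_j$. Therefore
\[
\sum_j2^{-j\gamma}\log(1+\#I_j)\lc\sum_l\frac{\omega^*(l)^\gamma}{l+1}=1 .
\]
For (ii), normalize the supremum to be $1$. Take $\omega(k)=(\log(k+3))^{-1/\gamma}$ for $k\ge0$ and $\omega(k)=0$ for $k<0$. Every chain then has length one, and $\log(1+\#I_j)\lc2^{j\gamma}$.
\end{proof}

\section{Counterexamples}\label{S-ex}

Write $e(t)=e^{2\pi it}$ and $\be=(1,0,\dots,0)$. Let $\theta\in C_c^\infty$ be supported in $\{|\xi-\be|\le1/4\}$ and equal to $1$ on $\{|\xi-\be|\le1/8\}$. The functions $\theta(2^{-k}\cdot)$ have disjoint supports. Let $\varphi\ge0$ be a Schwartz function with $\varphi\ge1$ on $[-1,1]^d$ and $\widehat\varphi$ supported in $\{|\xi|\le1/16\}$. For all $q$ and $\alpha$,
\begin{equation}\label{shift}
\|\theta(\xi)e(-y\cdot\xi)\|_{q,\alpha}\lc(1+|y|)^\alpha .
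\end{equation}

Our multipliers are continuous away from the origin. A maximal inequality on $\R^d$ for finitely many of them therefore implies the same inequality for trigonometric polynomials $F$ of mean zero on $\mathbb T^d$: test it on $F(x)\varphi(\delta x)$ and let $\delta\to0$. We shall also use the Littlewood--Paley inequality
\[
\Big\|\sum_kF_k\Big\|_p\lc\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_p
\]
for polynomials $F_k$ with spectrum in $\{|\xi-2^k\be|\le2^k/8\}$. For $F=\sum F_k$ we write $\sigma_F=\sum|F_k|^2$.

The case $\gamma=2$ of the following building block is the example of \cite[\S2]{CGHS}.

\begin{lem}\label{block}
Let $n\ge1$ and $2^{-n}\le\eps\le1$, and put $g=n^{1/\gamma}\eps^{1/\gamma'}$. There exist:
\begin{itemize}
\item a set $\Sigma$ of $n$ nonnegative integers, which can be prescribed if $\gamma=2$ and is an interval in $[0,Cn]$ if $\gamma<2$;
\item a polynomial $f=\sum_{k\in\Sigma}f_k$, where $f_k$ has spectrum in $\{|\xi-2^k\be|\le2^k/16\}$;
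\item multipliers $\mu_a=\sum_{k\in\Sigma}\mu_{a,k}(2^{-k}\cdot)$, $a=1,\dots,A$, with $2^n\le A\le2^{Cn}$, where $\mu_{a,k}$ is a smooth multiple of $\theta$ (a constant multiple if $\gamma=2$) and $\|\mu_{a,k}\|_{q,\alpha}\lc1$;
\item a partition of $\mathbb T^d$ into sets $\Omega_a$, which are unions of dyadic cubes of sidelength $2^{-\max\Sigma-C}$.
\end{itemize}
They satisfy $|T_{\mu_a}f|\lc g$ everywhere, $\Re T_{\mu_a}f\gc g$ on $\Omega_a$, and
\begin{equation}\label{mom}
\int_{\mathbb T^d}(1+\sigma_f)^J\le1+C_J\eps,\qquad J=1,2,\dots
\end{equation}
\end{lem}

\begin{proof}
If $\gamma=2$, take $f_k=(\eps/n)^{1/2}e(2^kx_1)$, so that $\sigma_f=\eps$. Partition the torus according to the quadrants containing the numbers $e(2^kx_1)$, $k\in\Sigma$. For each of the $4^n$ choices, let $\mu_{a,k}$ be $\theta$ times the unimodular number which rotates the bisector of the $k$th quadrant to the positive real axis.

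If $\gamma<2$, choose the least $\ell\ge0$ with $2^{-\ell d}\le\eps/n$. Let $\Sigma=\{\ell,\dots,\ell+n-1\}$ and
\[
f_k(x)=e(2^kx_1)\sum_{z\in\Z^d}\varphi(2^kx-2^\ell z).
\]
Then $|f_k|\lc1$, $|\nabla f_k|\lc2^k$, and $f_k\ge1$ on the lattice $2^{\ell-k}\Z^d$. Let the $\Omega_a$ be the dyadic cubes of sidelength $2^{-\max\Sigma-C}$, with $C$ large. For each $a$ and $k$ there is a vector $y_{a,k}$ with $|y_{a,k}|\lc2^{\ell-k}$ which moves a point of this lattice into $\Omega_a$. Then $\Re f_k(\cdot-y_{a,k})\ge1/2$ on $\Omega_a$. Put
\[
\mu_{a,k}(\xi)=2^{-\ell\alpha}\theta(\xi)e(-2^ky_{a,k}\cdot\xi).
\]
The norm bound follows from \eqref{shift}. We have $T_{\mu_a}f=2^{-\ell\alpha}\sum_kf_k(\cdot-y_{a,k})$, and $n2^{-\ell\alpha}\approx g$.

It remains to prove \eqref{mom} in this case. We have
\[
|f_k|^2\lc u_k:=\E_k\Big[\sum_z(1+|2^kx-2^\ell z|)^{-d-1}\Big].
\]
Here $\int u_k\lc2^{-\ell d}$, and $\E_iu_k\lc2^{-(k-i)d}+2^{-\ell d}$ for $0\le i\le k$. Thus $\sum_{k\ge i}\E_iu_k\lc1$, the sum being over $k\in\Sigma$. Conditioning successively,
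\[
\int\Big(\sum_ku_k\Big)^J\le J!\sum_{k_1\le\dots\le k_J}\int u_{k_1}\cdots u_{k_J}\le J!\,C^J\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1} and of Theorem \ref{T3}(ii)]
Take $\eps=1$ and $\Sigma\subset[0,Cn]$. Then $\|f\|_p\lc1$ and $\max_a|T_{\mu_a}f|\gc n^{1/\gamma}$. As $A\le2^{Cn}$, this gives $A(N)\gc(\log(N+1))^{1/\gamma}$.

With $S=\max\Sigma+3$, put $m_n=\sum_a\mu_a(2^{-(A+a)S}\cdot)$. Then $\omega_{m_n}(k)\lc1$, and $\omega_{m_n}(k)=0$ unless $2^n\le k\le2^{C'n}$. Each $\mu_a$ agrees on the spectrum of $f$ with a dyadic dilate of $m_n$. Under the hypothesis of (ii), $w(2^{C'n})n^{1/\gamma}\to\infty$ along a rapidly increasing sequence of $n$. A small multiple of $\sum w(2^{C'n})m_n$, summed along this sequence, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
We imitate \S\ref{S-model}. Let $l_j=2^{C_12^j}$ and $w_j=w(l_j)$, where the integer $C_1$ will be chosen below. Since $w$ is monotone, $\sum_j2^jw_j^\gamma=\infty$. Divide the integers $j\ge j_0$, with $j_0$ large, into consecutive finite intervals $B$ such that $Z_B=\sum_{j\in B}2^jw_j^\gamma$ tends to infinity. For $j\in B$ put $\eps_j=\max\{2^{-j},2^jw_j^\gamma/Z_B\}$. Then
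\begin{equation}\label{epsj}
\sum_{j\in B}\eps_j\le3,\qquad\sum_{j\in B}w_j2^{j/\gamma}\eps_j^{1/\gamma'}\ge Z_B^{1/\gamma}.
\end{equation}

{\it The construction.} At every stage we have an integer $D\ge1$, a multiplier $m$ supported in $\{2^{-D}\le|\xi|\le1\}$, a set of integers $E\subset[0,D]$, and a polynomial $F=\sum_{0\le k\le D}F_k$. We put
\[
H=\max_{\nu\in E}\Re T_{m(2^{-\nu}\cdot)}F .
\]
We begin with $m=0$ and $D=1$. At the start of each interval $B$ we reset $E=\{0\}$ and $F=0$, and keep $m$ and $D$.

In step $j\in B$ we apply Lemma \ref{block} with $n=2^j$ and $\eps=\eps_j$. We need the sets $\Sigma-\nu$, $\nu\in E$, to be pairwise disjoint. If $\gamma=2$, we take $\Sigma=\{(D+1)i:1\le i\le n\}$. If $\gamma<2$, disjointness holds because we shall keep $E$ $2^{\max B}$-separated.

Let $\chi_a$ be the convolution of $\one_{\Omega_a}$ with a Fej\'er kernel of degree $2^{C(\max\Sigma+j)}$. For $C$ large,
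\begin{equation}\label{chi}
\chi_a\ge0,\qquad\sum_a\chi_a=1,\qquad\sum_a\|\chi_a-\one_{\Omega_a}\|_1\le2^{-j}.
\end{equation}
Let $S\ge C_2(D+\max\Sigma+j)$, where $C_2$ is a large integer. If $\gamma=2$ we take equality. If $\gamma<2$ we require $S\ge D+2^{\max B}$, and we shall increase $S$ once more below. With $t_a=(A+a)S$, the new data are
\begin{gather*}
F'=f+\sum_a\chi_aF(2^{t_a}\cdot),\qquad
m'=m+w_j\sum_a\sum_{\nu\in E}\mu_a(2^{t_a+\nu}\cdot),\\
E'=\{t_a+\nu:1\le a\le A,\ \nu\in E\},\qquad D'=(2A+1)S .
\end{gather*}
The pieces of $F'$ are the $f_k$ and the functions $F'_{k+t_a}=\chi_aF_k(2^{t_a}\cdot)$. Multiplication by $\chi_a$ increases the relative radius of the spectrum by at most $2^{-j-5}$. So the spectrum of $F_k$ always remains in $\{|\xi-2^k\be|\le2^k/8\}$.

{\it The size of $m$.} All dilates of $\theta$ that occur are distinct. Steps up to $j$ use at most $2^{C2^j}$ of them, since $\#E'=A\,\#E$. If $\gamma=2$, then also $D'\le2^{Cn}D$, so that $D\le2^{C2^j}$ after step $j$. These constants do not depend on the $w_j$ or $\eps_j$. For $C_1$ large, the limit multiplier $m_\infty$ therefore satisfies $\omega^*_{m_\infty}\lc w$. If $\gamma=2$, it also satisfies $\|\partial^\beta[\phi\,m_\infty(2^k\cdot)]\|_\infty\le C_\beta w(|k|)$.

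{\it The size of $F$.} If $P$ is a polynomial of degree less than $2^t$ and $\Phi$ is periodic and integrable, then
\begin{equation}\label{factor}
\int P(x)\Phi(2^tx)\,dx=\int P\int\Phi .
\end{equation}
By \eqref{chi} and convexity,
\[
(1+\sigma_{F'})^J\le(1+\sigma_f)^J\sum_a\chi_a\,(1+\sigma_F(2^{t_a}\cdot))^J .
\]
For $J\le j$, \eqref{factor} and \eqref{mom} give $\int(1+\sigma_{F'})^J\le(1+C_J\eps_j)\int(1+\sigma_F)^J$. Fix $p$ and $J\ge p/2$. By \eqref{epsj}, we have $\|F\|_p\lc1$ at the end of every interval $B$ with $\min B\ge J$.

{\it The gain.} Fix $a$ and $\nu\in E$, and dilate $m'$ by $2^{-t_a-\nu}$. The dilate of $m'-m$ is supported in $\{|\xi|\le2^{AS}\}$, so it annihilates every $\chi_{a'}F(2^{t_{a'}}\cdot)$. On the spectrum of $f$ it equals $w_j\mu_a$, by the disjointness of the sets $\Sigma-\nu$. The dilate of $m$ is supported in $\{2^{t_a-D}\le|\xi|\le2^{t_a+D}\}$, so it annihilates all terms of $F'$ except $\chi_aF(2^{t_a}\cdot)$. It maps this term to
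\[
\sum_{\zeta,\zeta'}\widehat F(\zeta)\widehat\chi_a(\zeta')\,m\big(2^{-\nu}(\zeta+2^{-t_a}\zeta')\big)\,e\big((2^{t_a}\zeta+\zeta')\cdot x\big).
\]
If $\gamma=2$, this is exactly $\chi_a\cdot(T_{m(2^{-\nu}\cdot)}F)(2^{t_a}\cdot)$, because $m(2^{-\nu}\cdot)$ is constant on each ball $\{|\xi-2^k\be|\le2^k/8\}$. If $\gamma<2$, the same holds with an error at most $2^{-j}$ once $S$ is large enough, by continuity of $m$.

A maximum dominates a convex combination, so
\[
H'\ge\sum_a\chi_a\big[w_j\Re T_{\mu_a}f+\chi_aH(2^{t_a}\cdot)\big]-2^{-j}.
\]
Integrating, and using Lemma \ref{block}, \eqref{chi} and \eqref{factor}, we get
\[
\int H'\ge c\,w_j2^{j/\gamma}\eps_j^{1/\gamma'}+\kappa_j\int H-2^{-j},
\]
where $\kappa_j=\sum_a\int\chi_a^2\in[1-2^{1-j},1]$. By \eqref{epsj}, at the end of $B$ we have $\int H\ge c'Z_B^{1/\gamma}-1$.

Later steps change $m$ only in $\{|\xi|\le2^{-D-2}\}$, and this does not affect $T_{m(2^{-\nu}\cdot)}F$ for $\nu\in E$. Since $Z_B\to\infty$, the operator $\cM^\dyad_{m_\infty}$ is unbounded on $L^p$. A small multiple of $m_\infty$ is the required multiplier.
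\end{proof}

\begin{proof}[Proof of Proposition \ref{P-range}]
Here we work on $\R^d$. Suppose first that $\alpha\le d/p$. Let $f_k=2^{kd/p}e(2^kx_1)\varphi(2^kx)$. For the $N\approx2^{2nd}$ points $y\in2^{-n-C}\Z^d$ with $1\le|y|\le2^n$, put
\[
m_y(\xi)=\sum_{k=1}^n(2^k|y|)^{-\alpha}\theta(2^{-k}\xi)e(-y\cdot\xi).
\]
These are uniformly in $Y(q,\alpha)$ by \eqref{shift}. If $2\le|x|\le2^{n-1}$ and $y$ is a nearest point to $x$, then
\[
\Re T_{m_y}f_k(x)\gc|x|^{-\alpha}2^{k(d/p-\alpha)},\qquad1\le k\le n .
\]
If $\alpha<d/p$, testing on $f_n$ gives (i). If $\alpha=d/p$, test on $f=\sum_{k=1}^nf_k$. We have $|f(x)|\lc\min\{2^{nd/p},|x|^{-d/p},|x|^{-d}\}$, so $\|f\|_p\lc n^{1/p}$. The maximal function has norm $\gc n^{1+1/p}$, and hence $A(N)\gc\log N$.

Now let $\alpha=d/q'\le d/2$. Enumerate $\Z^d\cap[0,2^n)^d$ as $z_k$, $1\le k\le2^{nd}$, and let $f=\sum_ke(2^kx_1)\varphi(x-z_k)$. Then $\|f\|_p\lc2^{nd/p}$. For each of these points $z$ and $1\le j<n$, the set
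\[
K_j(z)=\{k:2^{j-1}\le|z-z_k|_\infty<2^j\}
\]
has $\gc2^{jd}$ elements. For $b\in\{\pm1,\pm i\}^{n-1}$ put
\[
m_{z,b}(\xi)=\sum_jb_j2^{-j\alpha}\sum_{k\in K_j(z)}\theta(\xi+\be-2^k\be)\,e(-(z-z_k)\cdot\xi).
\]
After rescaling by $2^k$, the $k$th term has a kernel of height $2^{-j\alpha-kd}$ and width $2^k$, centered at distance $O(2^{k+j})$ from the origin. Since $\alpha=d/q'$, it follows that $\|m_{z,b}\|_{Y(q,\alpha)}\lc1$. Also
\[
T_{m_{z,b}}f(x)=\varphi(x-z)\sum_jb_j2^{-j\alpha}\sum_{k\in K_j(z)}e(2^kx_1).
\]
The $L^1$ and $L^2$ norms of a lacunary sum are comparable. So the integral of $\max_b|T_{m_{z,b}}f|$ over $z+[0,1]^d$ is $\gc\sum_j2^{j(d/2-\alpha)}\gc n$. We have used at most $2^{n(d+2)}$ multipliers, and again $A(N)\gc\log N$.
\end{proof}

\section{Open problems}\label{S-open}

For $\alpha<d/2$, Theorem \ref{T2}(i) is optimal among conditions on $\omega_m^*$, but the multiplier constructed for Theorem \ref{T3}(i) has long gaps in its support. We have not proved the analogue of Corollary \ref{C2} at the origin in this case.

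\medskip
{\it Problem 1.} Let $\alpha<d/2$. For which nonincreasing $w$ does $\omega_m(k)\le w(|k|)$ imply that $\cM_m$ is bounded on $L^p$, $p>d/\alpha$?
\medskip

Proposition \ref{P-range} provides only lower bounds on the boundary of \eqref{range}.

\medskip
{\it Problem 2.} What is the exact order of $A(N)$ when $p=d/\alpha$, and when $\alpha=d/q'\le d/2$?

\end{document}
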